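# Stable difference schemes of arbitrary order on minimal stencils for multidimensional advection equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** An explicit scheme of order $p$ for the advection equation in $d$ dimensions needs, for almost every velocity, at least $\binom{p+d}{d}$ grid points. Strang proved that this number is compatible with stability when $d=1$, but products of his schemes use $(p+1)^d$ points. We prove that the lower bound is attained by stable schemes for every order, dimension and Courant vector. In two dimensions, the Gauss–Newton formula of any odd order is stable for all Courant vectors in $[0,\frac12]^2$. This square is sharp, and the same formulas fail at high order when $d\ge3$. The remaining cases are treated by a change of lattice basis. Finally, a damped generating function gives stable schemes for symmetric hyperbolic systems on centered stencils of asymptotically minimal size.

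## 1 Introduction

High-order one-step schemes for transport are widely used in weather prediction and kinetic simulation, often in semi-Lagrangian form. Their cost per grid value grows with the number of points in the stencil. The model problem is

$$
\frac{\partial u}{\partial t}=\sum_{\ell=1}^{d}c_\ell\frac{\partial u}{\partial x_\ell},\qquad x\in\mathbb R^d,
$$

with a constant velocity $c$. Let $\tau$ and $h$ be the temporal and spatial stepsizes, and let $\nu=c\tau/h$ be the Courant vector. An explicit scheme with finite stencil $S\subset\mathbb Z^d$ and its symbol are given by

$$
U^{k+1}_m=\sum_{j\in S}\gamma_jU^k_{m+j},\qquad g(\theta)=\sum_{j\in S}\gamma_j\mathrm e^{\mathrm ij\cdot\theta}.
$$

The scheme has order $p$ if $g(\theta)=\mathrm e^{\mathrm i\nu\cdot\theta}+\mathcal O(|\theta|^{p+1})$, that is, if

$$
\sum_{j\in S}\gamma_j\,q(j)=q(\nu)\quad\text{for all polynomials } q \text{ of total degree at most } p. \tag{1}
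$$

It is stable in $\ell^2$ if and only if $|g(\theta)|\le1$ for all real $\theta$. Formula (1) imposes

$$
N(p,d)=\binom{p+d}{d}
$$

conditions, and it is natural to ask whether stability forces more points than this.

For $d=1$ it does not. Strang [1] showed that interpolation on $p+1$ suitably centered points is stable, and Iserles and Strang [2] determined all stable stencils of maximal order. Després [3] used an integral formula for the symbol to prove maximum norm stability at odd orders. These results underlie the analysis of semi-Lagrangian methods in [4]. Recent extensions concern Hermite-type schemes [5] and quadratic finite elements [6], again in one dimension.

For $d\ge2$, the standard way to obtain every order is the tensor product

$$
g(\theta)=g^{(1)}(\theta_1)\cdots g^{(d)}(\theta_d).
$$

It inherits stability from its factors, but it has $(p+1)^d$ points, about $d!\,N(p,d)$ for large $p$. Smaller stencils have therefore been designed at particular orders. Examples are the third-order scheme UTOPIA of Leonard, MacVean and Lock [7] and the quasi-cubic interpolation used in weather forecasting [8]. Stable schemes for systems in several variables go back to Lax and Wendroff [9] and Strang [10]. We know of no earlier theorem, in any dimension $d\ge2$, that gives stability on $N(p,d)$ points for all orders.

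The purpose of this paper is to prove such a theorem. The main difficulty is that the symbol on a minimal stencil does not factor. In the plane we overcome this with a differential identity, which forces the maximum of $|g|$ onto lines where the scheme reduces to one of Strang's. For $d\ge3$ we first change the lattice basis, so that all but one of the Courant numbers are small.

Section 2 introduces the formulas and the identity. Section 3 proves the two-dimensional stability theorems and their sharpness. In Section 4 the least number of points is determined in every dimension. Section 5 constructs centered schemes for symmetric hyperbolic systems. Examples are given in Section 6, followed by a short conclusion.

## 2 Difference formulas on minimal stencils

Let $y_0=0,y_1,y_2,\ldots$ be distinct integers. For scalars $\nu$ and $\theta$, put

$$
t_k(\nu,\theta)=\prod_{r<k}(\nu-y_r)\;[y_0,\ldots,y_k]\,\mathrm e^{\mathrm i\theta y},
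$$

where the bracket is the divided difference in $y$. Then $t_0=1$ and $t_k=\mathcal O(\theta^k)$. The sum $t_0+\cdots+t_l$ is the symbol of the unique scheme of order $l$ on $\{y_0,\ldots,y_l\}$.

In $d$ dimensions we use Newton interpolation of total degree $p$ (see, e.g., [11]),

$$
g_p(\nu,\theta)=\sum_{k_1+\cdots+k_d\le p}\ \prod_{\ell=1}^{d}t_{k_\ell}(\nu_\ell,\theta_\ell). \tag{2}
$$

Its stencil $S_p=\{(y_{k_1},\ldots,y_{k_d}):k_1+\cdots+k_d\le p\}$ has $N(p,d)$ points. It has order $p$, because it differs from the tensor product of order $p$ by terms of size $\mathcal O(|\theta|^{p+1})$. For $k\ge1$, $t_k$ vanishes when $\nu=0$ and when $\theta=0$. Setting $\nu_\ell=0$ or $\theta_\ell=0$ in (2) thus gives the same formula in $d-1$ dimensions.

Except in Lemma 2, we take the Gauss nodes $0,1,-1,2,-2,\ldots$, which satisfy

$$
-\frac k2\le y_k\le\frac{k+1}2. \tag{3}
$$

Write $z=\mathrm e^{\mathrm i\theta}$, $s=\sin\frac\theta2$ and $\zeta=\mathrm i\mathrm e^{\mathrm i\theta/2}$, so that $z-1=2s\zeta$. The divided difference above equals $z^{-\lfloor k/2\rfloor}(z-1)^k/k!$. Hence

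$$
t_{2k}=a_{2k}s^{2k},\qquad t_{2k+1}=a_{2k+1}s^{2k+1}\zeta,
$$

where the coefficients $a_k=a_k(\nu)$ obey the recursion

$$
a_0=1,\qquad a_{2k+1}=\frac{k+\nu}{k+\frac12}\,a_{2k},\qquad a_{2k+2}=\frac{k+1-\nu}{k+1}\,a_{2k+1}. \tag{4}
$$

They are positive for $0<\nu<1$.

Let $W_l=t_0+\cdots+t_l$. Part (ii) of the next lemma is Strang's theorem with a dissipation bound, and part (i) is a differential form of the integral formula in [3]. We include the short proof.

**Lemma 1.** *(i) One has*

$$
(\partial_\theta-\mathrm i\nu)W_l=-\frac{l+1}{2}\,a_{l+1}s^l\,\omega_l,\qquad
\omega_l=\begin{cases}\mathrm e^{\mathrm i\theta/2},&l\text{ odd},\\ \mathrm i,&l\text{ even}.\end{cases} \tag{5}
$$

*(ii) Let $0\le\nu\le1$ and $l\ge1$. Then $1-|W_l|^2\ge2a_{l+1}s^{l+1}$ for odd $l$, and $1-|W_l|^2\ge a_1a_{l+1}s^{l+2}$ for even $l$.*

*Proof.* (i) The left side of (5) has $l+1$ consecutive frequencies and vanishes to order $l$ at $\theta=0$. It is therefore a constant multiple of $z^{-\lfloor l/2\rfloor}(z-1)^l$, and so of $s^l\omega_l$. The constant is read off from $W_l=\mathrm e^{\mathrm i\nu\theta}-t_{l+1}+\mathcal O(\theta^{l+2})$.

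(ii) By symmetry we may take $0\le\theta\le\pi$. Formula (5) gives

$$
\partial_\theta|W_l|^2=-(l+1)a_{l+1}s^l\operatorname{Re}(\overline{W_l}\,\omega_l).
$$

The last factor is $\cos\frac\theta2\sum_k a_ks^k$, summed over even $k<l$ if $l$ is odd and over odd $k<l$ if $l$ is even. Keep the first term of this sum and integrate from $0$. ∎

## 3 Stability in two dimensions

In this section we put $a_k=a_k(\nu_1)$, $b_k=a_k(\nu_2)$, $x_\ell=s_\ell^2$ and $L_\ell=\partial_{\theta_\ell}-\mathrm i\nu_\ell$. We use two facts:

$$
g_p=\sum_{l=0}^pW_l(\nu_1,\theta_1)\,t_{p-l}(\nu_2,\theta_2),\qquad
\partial_{\theta_\ell}|g_p|^2=2\operatorname{Re}(\overline{g_p}\,L_\ell g_p). \tag{6}
$$

**Theorem 1.** *Let $d=2$ and let $p$ be odd. Then scheme (2) is stable for all $\nu\in[0,\frac12]^2$.*

*Proof.* Write $p=2n+1$ and $g=g_p$. By continuity we may assume $0<\nu_1,\nu_2<\frac12$. Let $|g|$ attain its maximum at $\theta$. Then $g(\theta)\ne0$, since $g(0)=1$. If $s_1s_2=0$, the symbol is one-dimensional and Lemma 1 gives $|g(\theta)|\le1$. So suppose $s_1s_2\ne0$.

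Insert (5) in (6) and separate odd and even $l$. Together with the same calculation in the second variable, this gives

$$
\begin{aligned}
L_1g&=-A_1s_1\mathrm e^{\mathrm i\theta_1/2}+B_1s_2\mathrm e^{\mathrm i\theta_2/2},\\
L_2g&=-A_2s_2\mathrm e^{\mathrm i\theta_2/2}+B_2s_1\mathrm e^{\mathrm i\theta_1/2},
\end{aligned}\tag{7}
$$

where

$$
A_1=\sum_{k+m=n}(k+1-\nu_1)\,a_{2k+1}b_{2m}\,x_1^kx_2^m,\qquad
B_1=\sum_{k+m=n}\left(k+\tfrac12\right)a_{2k+1}b_{2m+1}\,x_1^kx_2^m,
$$

and $A_2,B_2$ are obtained by exchanging the coordinates. We have $k+1-\nu_1>k+\frac12$, and $b_{2m}>b_{2m+1}$ by (4). Hence $A_1>B_1>0$, and likewise $A_2>B_2>0$.

Put $h_\ell=\operatorname{Re}(\bar g\,s_\ell\mathrm e^{\mathrm i\theta_\ell/2})$. The gradient of $|g|^2$ vanishes at $\theta$, so

$$
A_1h_1=B_1h_2,\qquad A_2h_2=B_2h_1.
$$

Since $A_1A_2>B_1B_2$, we get $h_1=h_2=0$. Both $\mathrm e^{\mathrm i\theta_1/2}$ and $\mathrm e^{\mathrm i\theta_2/2}$ are then perpendicular to the nonzero complex number $g(\theta)$. It follows that $\theta_1=\theta_2$ modulo $2\pi$.

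On this diagonal the frequencies of $g$ are $y_{k_1}+y_{k_2}$, and by (3) they lie in $[-n,n+1]$. Thus $g(\theta_1,\theta_1)$ is a one-dimensional scheme of order $p$ on these $p+1$ points, with Courant number $\nu_1+\nu_2$. By uniqueness,

$$
g(\theta_1,\theta_1)=W_p(\nu_1+\nu_2,\theta_1).
$$

As $0<\nu_1+\nu_2<1$, Lemma 1 completes the proof. ∎

**Remark 1.** Any Courant vector is brought into $[0,\frac12]^2$ by moving to the nearest grid point and reflecting the axes. Theorem 1 therefore gives a semi-Lagrangian scheme of every odd order with no restriction on $\tau$. Its stencil lies in the diamond $|j_1|+|j_2|\le(p+1)/2$ around that grid point.

For even orders we use a different part of the unit square. The constant $\frac{15}{16}$ below has not been optimized. What matters later is that it does not depend on $p$.

**Theorem 2.** *Let $d=2$ and let $p\ge2$ be even. Then scheme (2) is stable for $0\le\nu_1\le\frac12$ and $\frac{15}{16}\le\nu_2\le1$.*

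*Proof.* Write $p=2n$, $g=g_p$ and $\mu=1-\nu_2$. We may assume $\nu_1,\mu>0$. As before, it suffices to consider a maximum point of $|g|$ with $s_1s_2\ne0$. Now (5) and (6) yield

$$
L_\ell g=-\mathrm i\left(A_\ell+B_\ell\,s_1s_2\,\mathrm e^{\mathrm i(\theta_1+\theta_2)/2}\right),\qquad\ell=1,2,
$$

with the new coefficients

$$
\begin{aligned}
A_1&=\sum_{k+m=n}\left(k+\tfrac12\right)a_{2k+1}b_{2m}x_1^kx_2^m,&
B_1&=\sum_{k+m=n-1}(k+1-\nu_1)a_{2k+1}b_{2m+1}x_1^kx_2^m,\\
A_2&=\sum_{k+m=n}(m+\nu_2)a_{2k}b_{2m}x_1^kx_2^m,&
B_2&=\sum_{k+m=n-1}(m+\mu)a_{2k+1}b_{2m+1}x_1^kx_2^m.
\end{aligned}
$$

We claim that

$$
A_2B_1-A_1B_2>0. \tag{8}
$$

Granting this, the vanishing of the gradient shows that both $\bar g$ and $\bar g\,\mathrm e^{\mathrm i(\theta_1+\theta_2)/2}$ are real. Hence $\theta_2=-\theta_1$ modulo $2\pi$. By (3), the frequencies $y_{k_1}-y_{k_2}$ lie in $[-n,n]$. Uniqueness gives $g(\theta_1,-\theta_1)=W_p(\nu_2-\nu_1,-\theta_1)$, and Lemma 1 applies.

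It remains to prove (8). By homogeneity, take $x_1=1$ and $x_2=\rho>0$. For $k+m=n-1$ put $v_m=a_{2k+1}b_{2m+1}\rho^m$, so that

$$
B_1=\sum_m(k+1-\nu_1)v_m\ge\frac n2v_0,\qquad B_2=\sum_m(m+\mu)v_m.
$$

Separate the terms with $m=0$ in $A_1$ and $A_2$, and shift the index in the others. We use $k+\frac12\le k+1-\nu_1$ and the following consequences of (4):

$$
b_{2m+2}=\Big(1-\frac{\nu_2}{m+1}\Big)b_{2m+1},\qquad a_{2k}\ge a_{2k+1},\qquad(n-\nu_1)v_0=2n\nu_2a_{2n}.
$$

The result is

$$
A_1\le\rho B_1+(n+\nu_1-2n\nu_2^2\rho)\,a_{2n},\qquad A_2\ge\rho B_2+\nu_2a_{2n}.
$$

Since $n+\nu_1\le\frac32n$ and $2\nu_2^2\ge\frac74$, we obtain

$$
A_2B_1-A_1B_2\ge\frac n2\,a_{2n}\left[\nu_2v_0-\left(3-\tfrac72\rho\right)B_2\right]. \tag{9}
$$

This proves (8) for $\rho\ge\frac67$.

Let $\rho<\frac67$. For $j\ge1$, recursion (4) gives

$$
\frac{(j+\mu)b_{2j+1}}{(j-1+\mu)b_{2j-1}}=\frac{(j+\mu)(j+1-\mu)}{j(j+\frac12)}\le\frac{j+\frac12}{j},\qquad
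\frac{a_{2j-1}}{a_{2j+1}}=\frac{j(j+\frac12)}{j^2-\nu_1^2}\le\frac j{j-\frac12}.
$$

The last bound decreases with $j$. Consequently,

$$
(m+\mu)v_m\le\mu v_0\rho^m\prod_{j=1}^m\frac{j+\frac12}{j-\frac12}=\mu v_0(2m+1)\rho^m,
$$

and so $B_2\le2\mu v_0(1-\rho)^{-2}$. Moreover,

$$
\tfrac{49}8(1-\rho)^2-\left(3-\tfrac72\rho\right)=\tfrac18(5-7\rho)^2\ge0.
$$

The bracket in (9) is thus at least $v_0(\nu_2-\frac{49}4\mu)$, which is positive. ∎

Next we show that neither the square nor the dimension in Theorem 1 can be enlarged.

**Theorem 3.** *Let $\nu\in(0,1)^d$. Suppose that $d\ge3$, or that $d=2$ and $\max(\nu_1,\nu_2)>\frac12$. Then scheme (2) is unstable for all sufficiently large odd $p$.*

*Proof.* For $0<\nu<1$, introduce the generating functions

$$
P_\nu(s)=\sum_{k\ge0}a_{2k}s^{2k},\qquad Q_\nu(s)=\sum_{k\ge0}a_{2k+1}s^{2k+1}.
$$

They converge for $|s|<1$, because $a_{k+1}/a_k\to1$. The analytic functions $P_\nu+\zeta Q_\nu$ and $\mathrm e^{\mathrm i\nu\theta}$ have the same Taylor series at $\theta=0$, so they agree for $|\theta|<\pi$. Hence $Q_\nu=\sin\nu\theta/\cos\frac\theta2$ and $P_\nu=\cos\nu\theta+sQ_\nu$. In particular,

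$$
Q_\nu(s)\to+\infty,\qquad P_\nu(s)-Q_\nu(s)\to\cos\pi\nu\qquad\text{as } s\uparrow1. \tag{10}
$$

Let $\Lambda_p(s_1,\ldots,s_d)$ be the homogeneous part of degree $p+1$ of $\prod_\ell\big(P_{\nu_\ell}(s_\ell)+\mathrm iQ_{\nu_\ell}(s_\ell)\big)$. It is real for odd $p$. Comparing $g_p$ with $g_{p+1}$ gives

$$
g_p=\mathrm e^{\mathrm i\nu\cdot\theta}-\Lambda_p(s)+\mathcal O(|\theta|^{p+2}). \tag{11}
$$

Thus $|g_p|^2=1-2\Lambda_p(s)+\mathcal O(|\theta|^{p+2})$, and stability requires $\Lambda_p\ge0$ on $\mathbb R^d$.

Fix $r_2,\ldots,r_d\in[0,1)$. Let $\Gamma=\prod_{\ell\ge2}\big(P_{\nu_\ell}(r_\ell)+\mathrm iQ_{\nu_\ell}(r_\ell)\big)$, and let $\Gamma_k$ be its homogeneous part of degree $k$. Then

$$
\frac{\Lambda_p(1,r_2,\ldots,r_d)}{a_{p+1}(\nu_1)}=\sum_{k=0}^{p+1}\frac{a_{p+1-k}(\nu_1)}{a_{p+1}(\nu_1)}\,(\operatorname{Re}\Gamma_k-\operatorname{Im}\Gamma_k).
$$

Each ratio in the sum tends to $1$ as $p\to\infty$, and is at most $C_\varepsilon(1+\varepsilon)^k$ for every $\varepsilon>0$. Since $\Gamma_k$ decays geometrically, the sum tends to $\operatorname{Re}\Gamma-\operatorname{Im}\Gamma$.

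If $d=2$, we may assume $\nu_2>\frac12$. The limit is $P_{\nu_2}(r_2)-Q_{\nu_2}(r_2)$, which is negative for $r_2$ near $1$ by (10).

If $d\ge3$, take $r_2=r_3=r$ and let the other $r_\ell$ be zero. The limit is

$$
P_{\nu_2}P_{\nu_3}-Q_{\nu_2}Q_{\nu_3}-P_{\nu_2}Q_{\nu_3}-Q_{\nu_2}P_{\nu_3}.
$$

By (10), its quotient by $Q_{\nu_2}Q_{\nu_3}$ tends to $-2$ as $r\uparrow1$. In both cases $\Lambda_p$ takes a negative value for all large odd $p$. ∎

**Corollary 1.** *For $d=2$, odd $p$ and each $\nu\in(0,\frac12)^2$, scheme (2) is also stable in the maximum norm.*

*Proof.* We use the following criterion of Thomée's type [12, 13]. Suppose that a trigonometric polynomial $g$ satisfies $|g|<1$ outside $2\pi\mathbb Z^d$, and that $g=\exp(\mathrm i\nu\cdot\theta-\Lambda(\theta)+o(|\theta|^q))$ near $0$, with $\Lambda$ a real positive definite form of degree $q$. Then the coefficient sequences of the powers of $g$ are bounded in $\ell^1$.

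By the proof of Theorem 1, a point with $|g_p|=1$ lies on an axis or on the diagonal. There Lemma 1 gives $|g_p|<1$ away from the origin.

Next, $\Lambda_p\ge0$ by Theorem 1, and $\Lambda_p>0$ on the axes away from the origin. At a zero of $\Lambda_p$ off the axes, its gradient would vanish. By (7) and (11), that gradient is $2(A_1s_1-B_1s_2,\ A_2s_2-B_2s_1)$, which is nonzero since $A_1A_2>B_1B_2$. So $\Lambda_p$ is positive definite, and the criterion applies by (11). ∎

## 4 The least number of points in every dimension

Theorem 3 shows that a further idea is needed for $d\ge3$. We begin with Courant vectors close to one axis.

**Lemma 2.** *Let $y_0=0,y_1,\ldots,y_p$ enumerate the integers from $-\lfloor\frac{p-1}2\rfloor$ to $\lfloor\frac p2\rfloor+1$. There is $\delta=\delta(p,d)\in(0,\frac12]$ such that scheme (2) with these nodes is stable whenever*

$$
0\le\nu_1\le\tfrac12,\qquad0\le\nu_\ell\le\delta\quad(\ell\ge2). \tag{12}
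$$

*Proof.* Take $\theta\in[-\pi,\pi]^d$. Let $q$ be the least even integer greater than $p$, and put $D(\nu,\theta)=1-g_p(\nu,\theta)g_p(\nu,-\theta)$. This entire function equals $1-|g_p|^2$ for real arguments. It is even in $\theta$, and hence vanishes to order $q$ at $\theta=0$. The positive constants $c,C$ below depend only on $p$ and $d$.

For $K\subset\{1,\ldots,d\}$, let a superscript $K$ mean that the coordinates outside $K$ are set to zero. By inclusion–exclusion,

$$
D=\sum_{I\ne\emptyset}D_I,\qquad D_I=\sum_{K\subset I}(-1)^{|I|-|K|}D(\nu^K,\theta^K).
$$

For $I=\{\ell\}$, the one-dimensional symbol is $W_p(\nu_\ell,\theta_\ell)$ if $p$ is odd, and $\mathrm e^{\mathrm i\theta_\ell}W_p(1-\nu_\ell,-\theta_\ell)$ if $p$ is even. In either case Lemma 1 and (4) give

$$
D_{\{\ell\}}\ge c\,\nu_\ell|\theta_\ell|^q\qquad\text{for }0\le\nu_\ell\le\tfrac12. \tag{13}
$$

Now let $|I|\ge2$, and choose $k\in I$ with $|\theta_k|$ largest. The function $D_I$ depends only on the coordinates in $I$ and vanishes to order $q$ at $\theta=0$. It also vanishes if $\nu_\ell=0$ or $\theta_\ell=0$ for some $\ell\in I$. Therefore

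$$
|D_I|\le C\Big(\prod_{r\in I}\nu_r\Big)|\theta_\ell|\,|\theta_k|^{q-1}\qquad\text{for each }\ell\in I.
$$

If $I$ contains an index other than $1$ and $k$, then $|D_I|\le C\delta\nu_k|\theta_k|^q$. Otherwise $I=\{1,k\}$ with $k\ne1$, and we take $\ell=1$. This gives

$$
|D_I|\le\begin{cases}C\delta^{1/q}\nu_k|\theta_k|^q,&|\theta_1|\le\delta^{1/q}|\theta_k|,\\ C\delta^{1/q}\nu_1|\theta_1|^q,&\text{otherwise}.\end{cases}
$$

For small $\delta$, the terms (13) dominate all the others, so $D\ge0$. ∎

**Theorem 4.** *Let $d\ge2$ and $p\ge1$.*

*(i) For every $\nu\in\mathbb R^d$ there is a stable scheme of order $p$ on a stencil of $N(p,d)$ points. Up to translation, finitely many stencils suffice for all $\nu$.*

*(ii) For $d=2$, these stencils can be chosen with diameter at most $Cp$, where $C$ is an absolute constant.*

*(iii) Suppose that $\nu$ is not a zero of a nonzero rational polynomial of degree at most $p$, as is the case for almost every $\nu$. Then no scheme of order $p$ has fewer than $N(p,d)$ points.*

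*Proof.* (i) Suppose $\nu=M\nu'+m$ with $M\in GL_d(\mathbb Z)$ and $m\in\mathbb Z^d$. Let $g$ be the symbol of a stable scheme of order $p$ for $\nu'$ with stencil $S$. Then

$$
\mathrm e^{\mathrm im\cdot\theta}g(M^T\theta)
$$

is the symbol of a stable scheme of order $p$ for $\nu$ with stencil $MS+m$. It is therefore enough to move $\nu$ into the region (12) by such transformations.

An integer translation and reflections bring $\nu$ into $[0,\frac12]^d$. As long as two coordinates exceed $\delta$, subtract the smaller from the larger. This step is unimodular, keeps the vector in $[0,\frac12]^d$, and lowers the sum of its coordinates by more than $\delta$. The process stops after at most $d/(2\delta)$ steps, and a permutation then gives (12). Only finitely many matrices $M$ can arise, so Lemma 2 proves (i).

(ii) For odd $p$ use Remark 1. For even $p$, run the same process with $\delta=\frac1{16}$, replace $\nu_2$ by $1-\nu_2$, and apply Theorem 2. The resulting finite set of matrices does not depend on $p$.

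(iii) If $|S|<N(p,d)$, some nonzero rational polynomial of degree at most $p$ vanishes on $S$. By (1), it also vanishes at $\nu$. ∎

## 5 Application to symmetric hyperbolic systems

For $d\ge3$, the stencils in Theorem 4 depend on $\nu$ and may be strongly sheared. We now show that one centered stencil of asymptotically the same size is enough, even for systems.

Consider $u_t=\sum_\ell C_\ell\,\partial u/\partial x_\ell$ with constant Hermitian matrices $C_\ell$. Put

$$
K_\ell=\frac\tau hC_\ell,\qquad R=\sum_\ell\|K_\ell\|,\qquad E(\theta)=\exp\Big(\mathrm i\sum_\ell\theta_\ell K_\ell\Big).
$$

The weights are now matrices, and order $p$ means $g=E+\mathcal O(|\theta|^{p+1})$. The matrix $E(\theta)$ is unitary for real $\theta$.

For $I\subset\{1,\ldots,d\}$, let $E_I$ be the part of $E$ that is odd in the variables indexed by $I$ and even in the others. Define $F_I$ by

$$
E_I(\theta)=\Big(\prod_{\ell\in I}\sin\theta_\ell\Big)F_I(x_1,\ldots,x_d),\qquad x_\ell=\sin^2\frac{\theta_\ell}2.
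$$

Substituting $\theta_\ell=2\arcsin s_\ell$ gives a function that is holomorphic and even in each $s_\ell$ for $|s_\ell|<1$. So $F_I$ is holomorphic in the open unit polydisc. Let $F_{I,k}$ be its homogeneous part of degree $k$, and set

$$
H_k(\theta)=\sum_I\Big(\prod_{\ell\in I}\sin\theta_\ell\Big)F_{I,k}(x_1,\ldots,x_d).
$$

Then $E=\sum_kH_k$ on $(-\pi,\pi)^d$. Each $H_k$ is a trigonometric polynomial whose frequencies satisfy $|j|_1\le k+d$.

To damp this series, we take an integer $\beta$ and the generating function

$$
\prod_{\ell=1}^d\Big(\frac{1-x_\ell}{1-\xi x_\ell}\Big)^{\beta}=\sum_{k\ge0}w_k\,\xi^k.
$$

In one dimension, the partial sums of the $w_k$ are the maximally flat filters used by Daubechies [14]. The new scheme has the symbol

$$
g=\sum_{k=0}^nw_k\sum_{l=0}^{n+\beta-k}H_l. \tag{14}
$$

**Theorem 5.** *Let the integers $n\ge0$ and $\beta\ge d+1$ satisfy*

$$
2^d\mathrm e^{2R+1}(n+1)(n+\beta+2)^{d/2}\Big(\frac{n+\beta+1}{n+2\beta}\Big)^{\beta+1}\le1. \tag{15}
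$$

*Then scheme (14) has order $p=2n+1$ and satisfies $\|g(\theta)\|\le1$. Its stencil lies in $|j|_1\le n+\beta+(\beta+1)d$.*

*For fixed $d$ and $R$, one can choose $\beta$ so that the number of points is at most*

$$
\Big(1+\mathcal O\big(\sqrt{(\log p)/p}\,\big)\Big)N(p,d)\qquad\text{as } p\to\infty.
$$

*Proof.* The bound on the stencil holds because $w_k$ has total degree at most $k+\beta d$ in the $x_\ell$. By continuity, it suffices to prove $\|g\|\le1$ when $x=\max_\ell x_\ell<1$.

We first estimate $H_k$. Take complex $\varphi_\ell$, on the principal branch, with $|\sin^2(\varphi_\ell/2)|=\rho<1$. Then $|\operatorname{Im}\varphi_\ell|\le2$ and $|\sin\varphi_\ell|\ge2\sqrt{\rho(1-\rho)}$. Since the $K_\ell$ are Hermitian, $\|E_I(\varphi)\|\le\mathrm e^{2R}$. The maximum principle and Cauchy's inequality now give

$$
\|F_{I,k}(x_1,\ldots,x_d)\|\le\mathrm e^{2R}\big(2\sqrt{\rho(1-\rho)}\big)^{-|I|}(x/\rho)^k.
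$$

Choosing $\rho=\frac{k+1}{k+2}$ and summing over $I$, we get

$$
\|H_k\|\le C_0(k+1)^{d/2}x^k,\qquad C_0=2^d\mathrm e^{2R+1}. \tag{16}
$$

The $w_k$ are nonnegative and sum to one. They are the convolution of the sequence $\binom{\beta+r-1}{r}x^r$, $r\ge0$, with a nonnegative sequence. The successive ratios $x\frac{r+\beta}{r+1}$ of the former are nonincreasing in $r$, and therefore

$$
w_{j+1}\ge x\,\frac{j+\beta}{j+1}\,w_j. \tag{17}
$$

Put $m=n+\beta$, $w=\sum_{k\le n}w_k$ and $\pi_t=\prod_{j=n}^{t-1}\frac{j+1}{j+\beta}$. For $k\le n$ and $t=k+l>m$, inequality (17) gives $w_kx^l\le\pi_tw_t$. Hence, by (16),

$$
\|wE-g\|\le\sum_{k\le n}w_k\sum_{l>m-k}\|H_l\|\le C_0(n+1)\sum_{t>m}(t+1)^{d/2}\pi_t\,w_t.
$$

The sequence $(t+1)^{d/2}\pi_t$ is nonincreasing for $t>m$, because

$$
\Big(1+\frac1{t+1}\Big)^{d/2}\le1+\frac d{t+1}\le1+\frac{\beta-1}{t+1}.
$$

Also $\pi_{m+1}\le\big(\frac{m+1}{m+\beta}\big)^{\beta+1}$. Condition (15) thus yields

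$$
\|wE-g\|\le\sum_{t>m}w_t\le1-w.
$$

It follows that $\|g\|\le w+(1-w)=1$. Likewise $\|g-E\|\le2(1-w)=\mathcal O(x^{n+1})$, so the order is $2n+1$.

Finally, for $\beta\le n$ the last factor in (15) is at most $\exp\big(-\frac{\beta^2-1}{3n}\big)$. For large $n$, we can therefore satisfy (15) with $\beta=\mathcal O(\sqrt{n\log n})$. The ball $|j|_1\le r$ contains at most $2^d\binom{r+d}{d}$ lattice points. Taking $r=n+\mathcal O(\sqrt{n\log n})$ gives the stated count. ∎

**Remark 2.** For any $n$ and $R$, condition (15) holds once $\beta$ is large. An even order $p$ is covered by taking $n=p/2$. Scalar advection is a special case of these systems, so the count is asymptotically optimal by Theorem 4(iii).

## 6 Examples

The values in this section are obtained by exact calculation.

**Example 1.** Let $d=2$ and $p=3$, and put $\Delta_\ell=\mathrm e^{\mathrm i\theta_\ell}-1$. Formula (2) reads

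$$
\begin{aligned}
g_3={}&(1+\nu_1\Delta_1)(1+\nu_2\Delta_2)+2\nu_1(1-\nu_1)x_1\Big(1+\frac{1+\nu_1}3\Delta_1+\nu_2\Delta_2\Big)\\
&+2\nu_2(1-\nu_2)x_2\Big(1+\frac{1+\nu_2}3\Delta_2+\nu_1\Delta_1\Big).
\end{aligned}
$$

This is the ten-point third-order scheme of UTOPIA type [7]. Theorem 1 covers its analogues of every odd order. Table 1 compares the stencil sizes of Theorem 4 with those of tensor products.

**Table 1.** Number of points, minimal stencil / tensor product.

| $p$ | $d=2$ | $d=3$ | $d=6$ |
|---|---|---|---|
| 3 | 10 / 16 | 20 / 64 | 84 / 4096 |
| 5 | 21 / 36 | 56 / 216 | 462 / 46656 |
| 7 | 36 / 64 | 120 / 512 | 1716 / 262144 |
| 9 | 55 / 100 | 220 / 1000 | 5005 / 1000000 |

**Example 2.** Let every $\nu_\ell=\frac12$ and every $\theta_\ell=\pi$. By (4), $\sum_kt_k\xi^k=\sqrt{(1-\xi)/(1+\xi)}$. Hence $g_p$ is the coefficient of $\xi^p$ in $(1-\xi)^{d/2-1}(1+\xi)^{-d/2}$.

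For $d=2$ this is $(-1)^p$, so the bound in Theorem 1 is attained. For $d=3$,

$$
g_{2n+1}=-2\sum_{k=0}^n\binom{2k}{k}4^{-k},
$$

and the scheme is unstable at every odd order. The reduction in Theorem 4 replaces this Courant vector by $(\frac12,0,0)$, where the scheme is stable.

## 7 Conclusion

We have shown that stability costs no additional grid points for constant-coefficient advection. The number $\binom{p+d}{d}$ suffices for every Courant vector and is necessary for almost every one. In the plane, the minimal stencils have diameter $\mathcal O(p)$, and at odd orders they are the natural Gauss–Newton stencils. In higher dimensions we obtained exactly minimal sheared stencils, as well as centered stencils of asymptotically minimal size that also apply to systems.

For $d\ge3$ we do not know whether exactly minimal stable stencils of diameter $\mathcal O(p)$ exist. We also do not know whether the excess radius $\mathcal O(\sqrt{p\log p})$ in Theorem 5 can be made bounded. Variable coefficients and boundaries have not been considered.
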